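\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title[Asymptotic stability for 1D NLS by local decay]{Asymptotic stability of one dimensional Schr\"odinger solitary waves: a short proof by local decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collot and Germain on solitary waves of nonlinear Schr\"odinger equations on the line. In the absence of internal modes and threshold resonances, an orbitally stable wave is asymptotically stable under perturbations in $H^1\cap L^{2,1}$, the radiation undergoes modified scattering, and the asymptotic state depends continuously on the data. The proof uses neither the distorted Fourier transform nor normal forms. It rests on a time-averaged decay estimate near the soliton, which makes the quadratic terms perturbative and lets us work with the flat Galilean vector field.
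\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and its solitons}
This article concerns the large time behavior of solutions to
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t v-\partial_x^2v-F'(|v|^2)v=0,\qquad v(0)=v_0,\qquad x\in\R .
\end{equation}
Here $F$ is real and smooth with $F'(0)=0$, and we put $L=F''(0)$. We assume that there is a branch of ground states $(\Phi_\omega)_{0<\omega<\omega^*}$. These are even, positive solutions of
$$
-\Phi_\omega''+\omega\Phi_\omega=F'(\Phi_\omega^2)\Phi_\omega ,
$$
which decay exponentially with all their derivatives, and form a smooth curve in the Schwartz class. Such a branch exists when $0$ is a non-degenerate local minimum of $F$, see \cite{BL}. The symmetries of \eqref{NLS} produce from it the traveling waves
$$
e^{i(px+(p^2-\omega)t+\gamma)}\Phi_\omega(x+2pt-y).
$$

\subsection{Long range scattering}
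When $L\ne0$, small solutions of \eqref{NLS} differ from linear ones by a logarithmic phase. Hayashi and Naumkin \cite{HN} proved this with the vector field $J=x-2it\partial_x$; see also \cite{KP}. An external potential does not commute with $J$. The usual remedy is to use the distorted Fourier transform \cite{GPR,CP}, or a vector field adapted to the potential \cite{CGV}. For scalar potentials, Chen and Pusateri \cite{CP} used smoothing estimates in the weighted bounds, and Stewart \cite{St} reduced the nonlinear estimates to flat ones by comparing the distorted and flat vector fields. In dimension three, Oh, Pasqualotto and Tang \cite{OPT} derive asymptotics from local energy decay taken as a black box. Our approach is related to these last three works.

\subsection{Stability of the solitary waves}
Buslaev and Perelman \cite{BP} proved asymptotic stability for nonlinearities vanishing to high order, by combining modulation with local decay for the linearized group. Krieger and Schlag \cite{KS} obtained the sharp form of this linear estimate. Local norms that are square integrable in time were used by Mizumachi \cite{Mi} and Cuccagna \cite{Cu}, again for high order nonlinearities. Martel \cite{Ma} proved convergence on compact sets for the cubic-quintic equation by virial arguments.

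Collot and Germain \cite{CG} removed the vanishing condition and described the solution on the whole line. Starting from the spectral resolution of \cite{KS}, they develop a multilinear distorted Fourier analysis and study space-time resonances. The cubic equation, which has a threshold resonance, has since been treated by distorted Fourier methods \cite{LL,Li}. We refer to \cite{Ge} for a survey.

\subsection{Main result}
With $V_-=F''(\Phi_\omega^2)\Phi_\omega^2$ and $V_+=F'(\Phi_\omega^2)+V_-$, the linearized operator is
$$
\cH_\omega=\sigma_3(-\partial_x^2+\omega)-\begin{pmatrix}V_+&V_-\\-V_-&-V_+\end{pmatrix},
\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
We write $\|g\|_{L^{2,k}}=\|\la x\ra^kg\|_{L^2}$ and $\Sigma=H^1\cap L^{2,1}$.

\begin{theorem}\label{main}
Let $\omega_0\in(0,\omega^*)$ and $0<\nu<\frac12$. Suppose that, at $\omega=\omega_0$,
\begin{itemize}
\item $c_\omega=\frac{d}{d\omega}\int\Phi_\omega^2\,dx$ is positive;
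\item $\cH_\omega$ has no eigenvalue other than $0$;
\item the equation $\cH_\omega g=\omega g$ has no bounded solution other than $0$.
\end{itemize}
If $v_0=\Phi_{\omega_0}+u_0$ and $\epsilon=\|u_0\|_\Sigma$ is small enough, then $v$ exists for all $t\geq0$ and has the following properties.
\begin{itemize}
\item[(i)] \emph{Asymptotic stability.} One has $v=e^{i(px+\gamma)}\Phi_\omega(x-y)+u$, where
$$
\|u(t)\|_{H^1}+\la t\ra^{1/2}\|u(t)\|_{L^\infty}\lesssim\epsilon
$$
and, for some constants $\underline\omega,\underline\gamma,\underline p,\underline y$,
\begin{align*}
|\omega(t)-\underline\omega|+|p(t)-\underline p|&\lesssim\epsilon^2\la t\ra^{-1-\nu},\\
|\gamma(t)-(\underline p^2-\underline\omega)t-\underline\gamma|+|y(t)+2\underline pt-\underline y|&\lesssim\epsilon^2\la t\ra^{-\nu}.
\end{align*}
\item[(ii)] \emph{Modified scattering.} For some $f$ with $\|f\|_{H^1}+\|\widehat f\|_{L^\infty}\lesssim\epsilon$,
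$$
\lim_{t\to\infty}\Big\|u(t)-\mathcal F^{-1}\Big(e^{i(\xi^2t-\frac L2|\widehat f|^2\ln t)}\widehat f\Big)\Big\|_{L^2}=0 .
$$
\item[(iii)] \emph{Continuity.} The map $u_0\mapsto(\underline\omega,\underline\gamma,\underline p,\underline y,f)$ is continuous from a small ball of $\Sigma$ to $\R^4\times(H^1\cap\mathcal F^{-1}L^\infty)$.
\end{itemize}
\end{theorem}

This is the main theorem of \cite{CG}, in a slightly sharper form. The statement there has some $\nu>0$, has $\epsilon$ in place of $\epsilon^2$, and makes the spectral assumptions along the whole branch. Negative times follow by time reversal.

No result of \cite{CG} is used below. Besides textbook material \cite{Ca}, we quote one linear estimate, the classical $t^{-3/2}$ local decay for localized data (Theorem \ref{KS}).

\subsection{Ideas of the proof}
We regard the radiation as a solution of the \emph{flat} equation, with a source localized near the soliton. The source includes the potential terms.

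\medskip\noindent\emph{Averaging in time.} Let $m(t)$ be the size of $u$ near the soliton. The bound used in \cite{CG} is $m\lesssim t^{-1+\alpha}$ with $\alpha>0$ small. It narrowly fails to make $tm^2$ integrable, and this is why resonances have to be studied there. But in mean square over dyadic time intervals, $m$ is $O(t^{-5/4+\alpha})$. All quadratic terms can then be estimated by their size.

\medskip\noindent\emph{Odd free waves.} An odd free wave $z$ has this better decay. Indeed $z(t,0)=0$ and $2it\partial_xz=xz-Jz$, while $Jz$ is in $L^4_tL^\infty_x$. Every function can be written as $z_1+(\partial_x+\tanh x)z_2$ with $z_1,z_2$ odd. This is a smooth variant of the classical reduction of Robin to Dirichlet boundary conditions. It gives an approximate solution whose error is localized, so that Theorem \ref{KS} applies to the error.

\medskip\noindent\emph{The flat vector field.} Applying $J$ to a potential term $Vu$ produces $t\partial_x(Vu)$, which is far from integrable in time. However, up to square integrable errors, $tu$ is locally a superposition of traces of free waves. Their contribution is controlled by the flux identity on a half-line (Lemma \ref{trace}). Once $Ju$ is bounded, the argument of \cite{HN} applies.

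\subsection{Organization of the article}
Section \ref{notations} fixes notations and Section \ref{linear} contains all the linear analysis. The equations are derived in Section \ref{writing} and the bootstrap is set up in Section \ref{bootstrap}. It is closed in Sections \ref{modulation}, \ref{weighted} and \ref{pointwise}. Section \ref{scattering} proves (ii) and (iii).

\section{Notations}\label{notations}

We write $\la x\ra=(1+x^2)^{1/2}$, $\|\cdot\|_q=\|\cdot\|_{L^q(\R)}$ and $\mathcal Fg(\xi)=\widehat g(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}g\,dx$. It is enough to treat
$$
\tfrac13<\nu<\tfrac12,\qquad\text{and we set}\qquad \alpha=\tfrac14-\tfrac\nu2>0 .
$$
Implicit constants depend only on $F$, $\omega_0$ and $\nu$.

From now on \emph{the data are prescribed at $t=1$}. Shifting time back multiplies $\widehat f$ by $e^{i\xi^2}$, adds $\underline p^2-\underline\omega$ to $\underline\gamma$ and $-2\underline p$ to $\underline y$, and changes $\ln t$ by $O(1/t)$. None of this affects the theorem.

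The local norms, the symplectic form and the nonlinearity are
$$
\|g\|_{X^\pm}=\|\la x\ra^{\pm4}g\|_{H^1},\qquad \Omega(g,h)=\Im\int g\bar h\,dx,\qquad N(z)=F'(|z|^2)z .
$$
Derivatives of $N$ are taken in the real sense. The free group is $S(t)=e^{-it\partial_x^2}$, and
$$
J=J(t)=x-2it\partial_x=S(t)\,x\,S(-t)=-2it\,e^{-ix^2/4t}\,\partial_x\,e^{ix^2/4t}.
$$
The last expression gives
\begin{equation}\label{Jbasic}
\|g\|_\infty^2\lesssim t^{-1}\|g\|_2\|Jg\|_2,\qquad\text{and}\qquad |JN(g)|\lesssim|g|^2|Jg|\quad\text{if }|g|\le1 .
\end{equation}
We also use the time dependent norm
$$
[g]_t=\|g\|_2+\|J(t)g\|_2+t\|g\|_{X^-}.
$$

Finally, let $b\geq0$ satisfy $\|sb(s)\|_{L^2(1,t)}\le\eta t^{1/4+\alpha}$ for all $t\in[1,T]$. Summing over dyadic intervals, we get for $t\in[1,T]$
\begin{equation}\label{dyadic}
\int_t^Tb\,ds\lesssim\eta t^{-\nu/2},\qquad \int_t^Ts^kb^2\,ds\lesssim\eta^2t^{k-1-\nu}\quad\text{for }k\in\{0,1,2-2\nu\}.
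\end{equation}
The last value of $k$ is allowed because $\nu>\frac13$.

\section{Linear estimates}\label{linear}

In this section $\omega$ is a constant close to $\omega_0$. All bounds are uniform in $\omega$ and in $T\ge1$.

\subsection{Local decay for localized data}
Let $\ell g=-g''+\omega g-V_+g-V_-\bar g$, so that $\cH_\omega(g,\bar g)=(\ell g,-\overline{\ell g})$. The functions
$$
\tau_0=i\Phi_\omega,\qquad\tau_1=\partial_\omega\Phi_\omega,\qquad\tau_2=-\Phi_\omega',\qquad\tau_3=ix\Phi_\omega
$$
satisfy
\begin{equation}\label{kernel}
\ell\tau_0=\ell\tau_2=0,\qquad\ell\tau_1=i\tau_0,\qquad\ell\tau_3=2i\tau_2 .
\end{equation}
The antisymmetric matrix $(\Omega(\tau_j,\tau_k))$ is invertible. Indeed, up to transposition its only nonzero entries are $\Omega(\tau_0,\tau_1)=\frac12c_\omega$ and $\Omega(\tau_3,\tau_2)=\frac12\|\Phi_\omega\|_2^2$.

Let $\Xi_j=(\tau_j,\bar\tau_j)$. Let $P_d$ be the projection onto the span of the $\Xi_j$ whose kernel is the orthogonal complement of the $\sigma_3\Xi_j$, and let $P_e=1-P_d$. The operator $P_d$ has a Schwartz integral kernel depending smoothly on $\omega$, and
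\begin{equation}\label{Pd}
\|P_d(g,\bar g)\|_{X^-}\lesssim\sum_j|\Omega(g,\tau_j)| .
\end{equation}
It commutes with $\cH_\omega$, by \eqref{kernel} and $\cH_\omega^*=\sigma_3\cH_\omega\sigma_3$. The kernel of $\cH_\omega$ is spanned by $\Xi_0$ and $\Xi_2$, since $\cH_\omega U=0$ decouples into two scalar Schr\"odinger equations for $U_1\pm U_2$. Hence $\cH_\omega$ is injective on the range of $P_e$, and $P_d$ is the Riesz projection at $0$, as is well known \cite{We,BP}.

The following is \cite[Proposition 8.1]{KS}, which sharpens an estimate of \cite{BP}; see also \cite[Section 3.2]{Ge}. It is proved there for matrix operators of this form with even, exponentially decaying potentials. This is the only place where we use the last two assumptions of Theorem \ref{main}.

\begin{theorem}[Krieger--Schlag]\label{KS}
For $\omega=\omega_0$, under the assumptions of Theorem \ref{main},
$$
\|\la x\ra^{-1}e^{it\cH_{\omega}}P_eg\|_\infty\lesssim|t|^{-3/2}\|\la x\ra g\|_1 .
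$$
\end{theorem}

\begin{lemma}\label{decay}
For $\omega$ near $\omega_0$ and $t\geq0$, one has $\|e^{it\cH_\omega}P_e\|_{X^+\to X^-}\lesssim\la t\ra^{-3/2}$.
\end{lemma}

\begin{proof}
We first prove the bound from $L^{2,4}$ to $L^{2,-4}$. At $\omega_0$ it follows from Theorem \ref{KS} for $t\ge1$, and from boundedness on $L^2$ for $t\le1$.

After rescaling $x$ and $t$, the operator $\cH_\omega$ becomes $\cH_{\omega_0}+B$, and its projection $P_e$ becomes some $P'$. Let $P$ denote $P_e$ at $\omega_0$. As $\omega\to\omega_0$, the matrix $B(x)$ and the integral kernel of $P'-P$ tend to $0$ in the Schwartz class. If $U=e^{it(\cH_{\omega_0}+B)}P'g$, then $U=PU+(P'-P)U$. Duhamel's formula for $PU$ therefore gives
$$
\|U(t)\|_{L^{2,-4}}\le2\|PU(t)\|_{L^{2,-4}}\lesssim\la t\ra^{-3/2}\|g\|_{L^{2,4}}+o(1)\int_0^t\la t-s\ra^{-3/2}\|U(s)\|_{L^{2,-4}}\,ds .
$$
Since $\la t\ra^{-3/2}*\la t\ra^{-3/2}\lesssim\la t\ra^{-3/2}$, the last term can be absorbed.

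Next, $\|\la x\ra^kg\|_{H^2}\sim\|g\|_{L^{2,k}}+\|\cH_\omega g\|_{L^{2,k}}$, and $\cH_\omega$ commutes with $e^{it\cH_\omega}P_e$. So the operator $\la x\ra^{-4}e^{it\cH_\omega}P_e\la x\ra^{-4}$ is $O(\la t\ra^{-3/2})$ on $H^2$ as well as on $L^2$. We conclude by interpolation.
\end{proof}

\subsection{A local space-time norm}
For $g$ defined on $[1,T]$ with values in a complex Hilbert space $X$, let
$$
\|g\|_{Y(X)}=T^{-1/4}\|g\|_{L^2X}+\sup_{I}\Big\|\frac{\xi}{\la\xi\ra}\int_Ie^{-it(\omega+\xi^2)}g(t)\,dt\Big\|_{L^2_\xi(\R;X)} .
$$
The supremum is over intervals $I\subset[1,T]$, and $L^qX$ stands for $L^q(1,T;X)$. The first term will give decay, and the second will control $J$. To a function $g(t,x)$ we associate
$$
\vec g=\big(e^{i\omega t}g,\;e^{-i\omega t}\bar g\big).
$$

Two properties are clear from the definition. A bounded complex-linear operator $X\to X'$ which does not depend on time maps $Y(X)$ to $Y(X')$ with the same bound. The norm does not increase if $g$ is multiplied by the indicator of an interval, or is replaced by the delayed function $\mathbf 1_{t\ge1+\sigma}\,g(t-\sigma)$ with $\sigma\geq0$. Moreover,
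\begin{equation}\label{Y}
\|g\|_{Y(X)}\lesssim\|g\|_{L^2X},\qquad\Big\|\int_1^TS(-t)\partial_xg(t)\,dt\Big\|_2\lesssim\|\vec g\|_{Y(X^+)} .
\end{equation}
The first bound is Plancherel's theorem in time, since $\xi^2\la\xi\ra^{-2}\le|\xi|$. For the second, the Fourier transform of the integral at $\xi$ is $i\xi\widehat{g_\xi}(\xi)$, where $g_\xi=\int_1^Te^{-it\xi^2}g(t)\,dt$. It remains to note that $\la\xi\ra|\widehat{g_\xi}(\xi)|\lesssim\|g_\xi\|_{W^{1,1}}\lesssim\|g_\xi\|_{X^+}$.

\begin{lemma}[Traces of free waves]\label{trace}
If $i\partial_tb-\partial_x^2b=n$ on $[1,T]$, then
$$
\|\vec b\|_{Y(L^{2,-2})}\lesssim\|b(1)\|_2+\|n\|_{L^1L^2}.
$$
\end{lemma}

\begin{proof}
By Duhamel's formula, Minkowski's inequality and density, we may assume that $b=S(t)\phi$ with $\phi$ Schwartz. We claim that, for every $x$ and $I$, the three quantities
\begin{gather*}
T^{-1/4}\|b(\cdot,x)\|_{L^2(1,T)},\qquad\Big\|\xi\int_Ie^{-it\xi^2}b(t,x)\,dt\Big\|_{L^2_\xi},\\
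\Big\|\int_Ie^{-it(2\omega+\xi^2)}\,\overline{b(t,x)}\,dt\Big\|_{L^2_\xi}
\end{gather*}
are $O(\|\phi\|_2)$. The lemma follows by squaring and integrating against $\la x\ra^{-4}dx$. By translation we may take $x=0$, and then replace $\phi$ by its even part.

The first bound follows from H\"older's inequality and the Strichartz estimate $\|b\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_2$.

For the second, let $c=S(t)\psi$ with $\psi$ Schwartz. As $\partial_xb(t,0)=0$, integration by parts gives
$$
\frac d{dt}\int_0^\infty b\,\bar c\,dx=-i\,b(t,0)\,\overline{\partial_xc(t,0)} .
$$
Therefore
$$
\frac1{\sqrt{2\pi}}\Big|\int\overline{\widehat\psi(\xi)}\;\xi\int_Ie^{-it\xi^2}b(t,0)\,dt\,d\xi\Big|=\Big|\int_Ib(t,0)\,\overline{\partial_xc(t,0)}\,dt\Big|\le2\|\phi\|_2\|\psi\|_2,
$$
and we conclude by duality.

For the third, insert $b(t,0)=(2\pi)^{-1/2}\int e^{it\zeta^2}\widehat\phi(\zeta)\,d\zeta$ and integrate in $t$. The result is at most $\int(2\omega+\xi^2+\zeta^2)^{-1}|\widehat\phi(\zeta)|\,d\zeta$ in modulus, and this kernel belongs to $L^2(\R^2)$.
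\end{proof}

\subsection{Representation by odd functions}
Let $\theta=\tanh x$, and
$$
\cZ=\{Z=(z_1,z_2,z_3)\in\Sigma^3:\ z_1,z_2\text{ odd},\ z_3=z_2'\},\qquad WZ=z_1+\theta z_2+z_3 .
$$
The closed subspace $\cZ$ is invariant under $S(t)$ and under complex conjugation. An odd function satisfies $|z(x)|\le\la x\ra^{5/2}\|z'\|_{L^{2,-2}}$. Since $z_3$ is itself a component of $\partial_xZ$, it follows that
\begin{equation}\label{poincare}
\|Z\|_{X^-}\lesssim\|\partial_xZ\|_{L^{2,-2}}\qquad\text{for }Z\in\cZ .
\end{equation}

\begin{lemma}\label{lift}
There is a bounded linear map $\Lambda:\Sigma\to\cZ$ such that $W\Lambda g=g$ and, for $t\ge1$,
$$
\|\Lambda g\|_2+\|J(t)\Lambda g\|_2\lesssim[g]_t .
$$
\end{lemma}

\begin{proof}
The operator $\mathcal Ig(x)=\int_0^x\frac{\cosh x'}{\cosh x}g(x')\,dx'$ is a right inverse of $\partial_x+\theta$. Its kernel is bounded by $2e^{-|x-x'|}$, so it is bounded on every $L^{2,k}$. Split $g=g_o+g_e$ into its odd and even parts, and set
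$$
z=\mathcal Ig_e,\qquad\Lambda g=(g_o,z,z').
$$
Then $z$ is odd and $z'=g_e-\theta z$. This gives all the assertions except the bound on $J\Lambda g$.

Since $J$ reverses parity, $Jg_o$ and $Jg_e$ have $L^2$ norm at most $\|Jg\|_2$. We compute
$$
(\partial_x+\theta)Jz=Jg_e+z+2it\theta'z,\qquad (Jz)(0)=-2itg(0).
$$
Hence
$$
Jz=\mathcal I\big(Jg_e+z+2it\theta'z\big)-\frac{2itg(0)}{\cosh x},\qquad J(z')=Jg_e-\theta Jz+2it\theta'z .
$$
It remains to use $\|\theta'z\|_2+|g(0)|\lesssim\|g\|_{X^-}$.
\end{proof}

\subsection{The main linear estimate}
The potential term in the linearization at $e^{-i\omega t}\Phi_\omega$ is
$$
\cV u=N'(e^{-i\omega t}\Phi_\omega)u=V_+u+e^{-2i\omega t}V_-\bar u,\qquad\text{so that}\qquad\overrightarrow{\cV u}=\begin{pmatrix}V_+&V_-\\V_-&V_+\end{pmatrix}\vec u .
$$

\begin{proposition}\label{mainlinear}
Let $u,n\in C([1,T];\Sigma)$ and $E\in C([1,T];X^+)$ satisfy
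$$
i\partial_tu-\partial_x^2u=\cV u+n+E .
$$
Assume that
$$
\|u(1)\|_\Sigma+\|tE\|_{L^2X^+}+\|tP_d\vec u\|_{L^2X^-}+\sup_{1\le t\le T}t^{-\alpha}\int_1^t[n(s)]_s\,ds\le\eta .
$$
Then, for $1\le t\le T$,
$$
\|Ju(t)\|_2+t^{-1/4}\|su(s)\|_{L^2(1,t;X^-)}\lesssim\eta t^\alpha .
$$
\end{proposition}

\begin{proof}
The assumptions persist when $T$ is decreased. So it suffices to treat $t=T$, and each bound below also holds on shorter intervals, which allows us to use \eqref{dyadic}. Note that $\|E\|_{L^1X^+}\le\eta$ by the Cauchy--Schwarz inequality.

\step{The approximate solution.} Let $Z\in C([1,T];\cZ)$ solve
$$
i\partial_tZ-\partial_x^2Z=\Lambda n,\qquad Z(1)=\Lambda u(1).
$$
As $J$ commutes with $i\partial_t-\partial_x^2$, Lemmas \ref{trace} and \ref{lift} give
$$
\|Z(t)\|_2+\|JZ(t)\|_2\lesssim\eta t^\alpha,\qquad\|\overrightarrow{JZ}\|_{Y(L^{2,-2})}\lesssim\eta T^\alpha .
$$
By \eqref{Jbasic}, $\|xZ\|_{L^{2,-2}}\lesssim\|Z\|_\infty\lesssim\eta t^{\alpha-1/2}$, which is $O(\eta T^\alpha)$ in $L^2(1,T)$. The identity $2it\partial_xZ=xZ-JZ$ and \eqref{Y} now yield $\|t\partial_x\vec Z\|_{Y(L^{2,-2})}\lesssim\eta T^\alpha$.

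Both components of $t\vec Z$ take values in $\cZ$, and so do the time integrals in the definition of $Y$. We can thus apply \eqref{poincare}, and then \eqref{dyadic}, to obtain
\begin{equation}\label{Z}
\|t\vec Z\|_{Y(X^-)}\lesssim\eta T^\alpha,\qquad\|Z\|_{L^1X^-}\lesssim\eta .
\end{equation}

\step{The remainder.} Put $w=WZ$ and $r=u-w$. Then $r(1)=0$ and
$$
i\partial_tr-\partial_x^2r-\cV r=\rho,\qquad\rho=E+\cV w+2\theta'z_3+\theta''z_2 .
$$
Equivalently, $i\partial_t\vec r+\cH_\omega\vec r=\sigma_3\vec\rho$. The function $\vec\rho-\vec E$ is the product of $\vec Z$ with a matrix of Schwartz functions of $x$ alone. So \eqref{Y} and \eqref{Z} give
$$
\|t\vec\rho\|_{Y(X^+)}\lesssim\eta T^\alpha,\qquad\|\rho\|_{L^1X^+}\lesssim\eta .
$$
With $K(t)=-ie^{it\cH_\omega}P_e\sigma_3$, Duhamel's formula reads
$$
tP_e\vec r(t)=\int_1^tK(t-s)\,s\vec\rho(s)\,ds+\int_1^t(t-s)K(t-s)\,\vec\rho(s)\,ds .
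$$
By Lemma \ref{decay}, $\|K(t)\|_{X^+\to X^-}\lesssim\la t\ra^{-3/2}$. The first integral is a superposition of delays of $t\vec\rho$, so its $Y(X^-)$ norm is $O(\eta T^\alpha)$ by Minkowski's inequality. By Young's inequality, the $L^2X^-$ norm of the second is
$$
\lesssim\|\la t\ra^{-1/2}\|_{L^2(0,T)}\|\rho\|_{L^1X^+}\lesssim\eta\sqrt{\ln (2T)}\lesssim\eta T^\alpha .
$$
Since $\vec u=P_d\vec u+P_e\vec w+P_e\vec r$ and $P_e$ is bounded on $X^-$, we conclude that
\begin{equation}\label{u}
\|t\vec u\|_{Y(X^-)}\lesssim\eta T^\alpha,\qquad\|u\|_{L^1X^-}\lesssim\eta .
\end{equation}
This contains the asserted local bound.

\step{The vector field.} Let $G=\cV u+E$. Then
$$
S(-T)Ju(T)=S(-1)Ju(1)-i\int_1^TS(-t)(Jn+xG)\,dt-2\int_1^TS(-t)\partial_x(tG)\,dt .
$$
By \eqref{u}, $\|G\|_{L^1X^+}\lesssim\eta$ and $\|t\vec G\|_{Y(X^+)}\lesssim\eta T^\alpha$. Using \eqref{Y} for the last integral, we see that every term is $O(\eta T^\alpha)$ in $L^2$.
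\end{proof}

\section{Writing the equations}\label{writing}

\subsection{Decomposition of the solution}
Equation \eqref{NLS} is locally well posed in $\Sigma$, with continuous dependence on the data, and a solution persists as long as its $H^1$ norm stays bounded \cite{Ca}. For $\lambda=(\omega,\gamma,p,y)$, let
$$
\cG_\lambda g=e^{i(px+\gamma)}g(x-y),\qquad Q=\cG_\lambda\Phi_\omega,\qquad Q_j=\cG_\lambda\tau_j .
$$
We choose $\lambda(t)$ so that
\begin{equation}\label{orth}
v=Q+u,\qquad\Omega(u,Q_j)=0,\quad j=0,\dots,3 .
\end{equation}
The $Q_j$ are the derivatives of $Q$ along $\partial_\gamma$, $\partial_\omega$, $\partial_y$ and $\partial_p-y\partial_\gamma$. In this basis the Jacobian of the conditions \eqref{orth} is $-(\Omega(\tau_k,\tau_j))+O(\|u\|_2)$. It is invertible when
\begin{equation}\label{small}
\|u\|_{H^1}+|\omega-\omega_0|+|p|<\delta,
\end{equation}
where $\delta>0$ is a small fixed constant. Near such a point, the implicit function theorem determines $\lambda$ as a smooth function of $v\in H^{-1}$. In particular, it provides $\lambda(1)$ with
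$$
|\lambda(1)-(\omega_0,0,0,0)|+\|u(1)\|_\Sigma\lesssim\epsilon .
$$
Since $v$ is $C^1$ with values in $H^{-1}$, we can continue $\lambda$ as a $C^1$ function. Let $[1,T^*)$ be the maximal interval on which $v$ and $\lambda$ exist and \eqref{small} holds. For fixed $t<T^*$, finitely many of these local constructions cover $[1,t]$. Hence $(\lambda(t),u(t))\in\R^4\times\Sigma$ depends continuously on $u_0$.

\subsection{Evolution of the radiation and of the parameters}
Set
$$
\mu=(\mu_0,\dots,\mu_3)=(\dot\gamma+y\dot p+\omega-p^2,\ \dot\omega,\ \dot y+2p,\ \dot p)
$$
and $D_\mu=i\mu_0+\mu_1\partial_\omega-\mu_2\partial_x+i\mu_3x$. For a profile $g=g(\omega,x)$, a direct computation gives
\begin{equation}\label{conj}
(i\partial_t-\partial_x^2)\cG_\lambda g=\cG_\lambda(-g''+\omega g+iD_\mu g).
\end{equation}
Taking $g=\Phi_\omega$ and subtracting from \eqref{NLS}, we find
\begin{equation}\label{equ}
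i\partial_tu-\partial_x^2u=N(u)+G,\qquad G=N'(Q)u+R-i\sum_k\mu_kQ_k,
\end{equation}
where $R=N(Q+u)-N(Q)-N'(Q)u-N(u)$. We measure the radiation near the soliton by
$$
m(t)=\|\la x-y(t)\ra^{-4}u(t)\|_{H^1}.
$$

\begin{lemma}\label{source}
On $[1,T^*)$,
$$
|\mu|+\|\la x-y\ra^4R\|_{H^1}\lesssim m^2,\qquad\|\la x-y\ra^4G\|_{H^1}\lesssim m .
$$
\end{lemma}

\begin{proof}
Since $N(0)=0$ and $N'(0)=0$, Taylor's formula gives
$$
R=\int_0^1\!\!\int_0^1(1-s)\,N'''(s'Q+su)[Q,u,u]\,ds'\,ds .
$$
The bound on $R$ follows because $H^1$ is an algebra and $\la x-y\ra^{12}Q$ is bounded in $H^1$.

Let $\mathcal L=i\partial_t-\partial_x^2-N'(Q)$. The operator $\partial_x^2+N'(Q)$ is symmetric for the real scalar product, so
$$
0=\frac d{dt}\Omega(u,Q_j)=\Re\int\big(u\,\overline{\mathcal LQ_j}-(\mathcal Lu)\overline{Q_j}\big)\,dx .
$$
By \eqref{conj}, $\mathcal LQ_j=\cG_\lambda(\ell\tau_j+iD_\mu\tau_j)$. The term $\ell\tau_j$ does not contribute, by \eqref{kernel} and \eqref{orth}. Using \eqref{equ}, we are left with
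$$
\sum_k\mu_k\Omega(\tau_k,\tau_j)=\Omega(u,\cG_\lambda D_\mu\tau_j)-\Re\int(N(u)+R)\overline{Q_j}\,dx=O(|\mu|m+m^2).
$$
As $m\lesssim\delta$, this gives $|\mu|\lesssim m^2$. The bound on $G$ follows.
\end{proof}

\section{The bootstrap argument}\label{bootstrap}

\subsection{The trapped regime}
Consider the continuous function
\begin{align*}
\mathcal N(t)={}&|\omega-\omega_0|+|p|+t^{-\alpha}\|Ju\|_2+t^{-1/4-\alpha}\|sm(s)\|_{L^2(1,t)}\\
&+\|u\|_{H^1}+t^{1/2}\|u\|_\infty .
\end{align*}
For $T<T^*$, we call $v$ \emph{trapped} on $[1,T]$ if $\mathcal N\le\epsilon_1$ on this interval.

\begin{proposition}\label{boot}
There is a constant $C_0\geq1$ with the following property. If $\epsilon\le\epsilon_1$ are small enough and $v$ is trapped on $[1,T]$, then $\mathcal N\le C_0(\epsilon+\epsilon_1^2)$ on $[1,T]$.
\end{proposition}

The proposition is the sum of the estimates \eqref{b1}, \eqref{b2}, \eqref{b3} and \eqref{b4}. They are proved in Sections \ref{modulation}--\ref{pointwise}, where we assume that $v$ is trapped on $[1,T]$ and write $\eta=\epsilon+\epsilon_1^2$.

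\subsection{From the bootstrap to the theorem}
We may assume that $\epsilon>0$ and, increasing $C_0$, that $\mathcal N(1)\le C_0\epsilon$. Take $\epsilon_1=4C_0\epsilon$. For small $\epsilon$, Proposition \ref{boot} improves $\mathcal N\le\epsilon_1$ to $\mathcal N\le\epsilon_1/2$. By continuity, $\mathcal N\le\epsilon_1<\delta/2$ on $[1,T^*)$.

If $T^*$ were finite, $v$ would extend beyond $T^*$, being bounded in $H^1$. Also $\lambda$ would have a limit at $T^*$, since $\mu$ is bounded. The decomposition could then be continued, a contradiction. Thus $T^*=\infty$, and the bounds on $u$ in (i) hold. The rest of (i) is proved in Section \ref{modulation}, and (ii) and (iii) in Section \ref{scattering}.

\section{Control of the modulation parameters}\label{modulation}

Let $\tilde y=y+2pt$ and $\tilde\gamma=\gamma-(p^2-\omega)t$. These are constant for an exact traveling wave. In general,
$$
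\dot\omega=\mu_1,\qquad\dot p=\mu_3,\qquad\dot{\tilde y}=\mu_2+2t\mu_3,\qquad\dot{\tilde\gamma}=\mu_0+t\mu_1-\tilde y\mu_3 .
$$
We integrate these identities using $|\mu|\lesssim m^2$ and \eqref{dyadic}. This gives first
\begin{equation}\label{b1}
|\omega-\omega_0|+|p|+|\tilde y|\lesssim\eta,
\end{equation}
and then, for $1\le t\le T$,
\begin{equation}\label{cauchy}
t|\omega(t)-\omega(T)|+t|p(t)-p(T)|+|\tilde y(t)-\tilde y(T)|+|\tilde\gamma(t)-\tilde\gamma(T)|\lesssim\epsilon_1^2t^{-\nu}.
\end{equation}
Once the bootstrap is closed, $T$ is arbitrary. Then $(\omega,\tilde\gamma,p,\tilde y)$ has a limit $(\underline\omega,\underline\gamma,\underline p,\underline y)$, and \eqref{cauchy} yields the asymptotics in (i).

\section{Weighted estimates}\label{weighted}

\subsection{The vector field and the local norm}
As in \cite{BP}, we pass to the rest frame of the traveling wave that equals $Q$ at time $T$. Let $(\omega_*,\gamma_*,p_*,y_*)=(\omega,\tilde\gamma,p,\tilde y)(T)$ and
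$$
g^\flat(t,x)=e^{-i(p_*x'+p_*^2t+\gamma_*)}g(t,x'),\qquad x'=x-2p_*t+y_* .
$$
This Galilean transformation commutes with $i\partial_t-\partial_x^2$ and with $N$. It preserves $\Omega$ and the Lebesgue norms, and $(Jg)^\flat=(J+y_*)g^\flat$. Moreover $(\cG_\lambda g)^\flat=e^{-i\omega_*t}\cG_{\lambda^\flat}g$, where $\lambda^\flat=(\omega,\gamma^\flat,p^\flat,y^\flat)$ is given by
$$
p^\flat=p-p_*,\qquad y^\flat=\tilde y-y_*-2tp^\flat,\qquad\gamma^\flat=\tilde\gamma-\gamma_*+p^\flat y_*+t\big((p^\flat)^2+\omega_*-\omega\big).
$$
By \eqref{b1} and \eqref{cauchy}, $\lambda^\flat=(\omega_*,0,0,0)+O(\epsilon_1^2t^{-\nu})$. Hence $\|u^\flat\|_{X^-}\sim m$ and, in every Schwartz seminorm,
\begin{equation}\label{close}
e^{i\omega_*t}Q^\flat=\Phi_{\omega_*}+O(\epsilon_1^2t^{-\nu}),\qquad e^{i\omega_*t}Q_j^\flat=\tau_j|_{\omega=\omega_*}+O(\epsilon_1^2t^{-\nu}).
\end{equation}
The identity $2it\partial_x=x-J$ also gives the crude bound
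\begin{equation}\label{crude}
m\lesssim\|u^\flat\|_\infty+t^{-1}\|Ju^\flat\|_2\lesssim\epsilon_1t^{-1/2}.
\end{equation}

We apply Proposition \ref{mainlinear} to $u^\flat$, at the frequency $\omega_*$, with $n=N(u^\flat)$ and
$$
E=\big(N'(Q^\flat)-N'(e^{-i\omega_*t}\Phi_{\omega_*})\big)u^\flat+R^\flat-i\sum_k\mu_kQ_k^\flat .
$$
Clearly $\|u^\flat(1)\|_\Sigma\lesssim\epsilon$. Let us check the other assumptions.

\step{The localized terms.} By \eqref{close}, Lemma \ref{source} and \eqref{crude},
$$
\|E\|_{X^+}\lesssim\epsilon_1^2t^{-\nu}m+m^2\lesssim\epsilon_1t^{-\nu}m .
$$
Since $\Omega(u^\flat,Q_j^\flat)=0$, \eqref{Pd} and \eqref{close} give the same bound for $\|P_d\overrightarrow{u^\flat}\|_{X^-}$. By \eqref{dyadic} with $k=2-2\nu$,
$$
\|tE\|_{L^2X^+}+\|tP_d\overrightarrow{u^\flat}\|_{L^2X^-}\lesssim\epsilon_1\|t^{1-\nu}m\|_{L^2(1,T)}\lesssim\epsilon_1^2 .
$$

\step{The long range term.} By \eqref{Jbasic},
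$$
[n]_t\lesssim\|u\|_\infty^2[u^\flat]_t\lesssim\epsilon_1^3t^{\alpha-1}+\epsilon_1^2m .
$$
So $\int_1^t[n]_s\,ds\lesssim\epsilon_1^3t^\alpha$, by \eqref{dyadic}.

\medskip
Proposition \ref{mainlinear} therefore applies. In the original frame, as $|y_*|\,\|u\|_2\lesssim\eta$, it gives
\begin{equation}\label{b2}
\|Ju(t)\|_2+t^{-1/4}\|sm(s)\|_{L^2(1,t)}\lesssim\eta t^\alpha,\qquad\text{and hence}\qquad\int_t^Tm\,ds\lesssim\eta t^{-\nu/2}.
\end{equation}

\subsection{The energy norm}
We define the profile of $u$ along rays by
$$
a(t,\xi)=\sqrt{2t}\,e^{i(t\xi^2-\pi/4)}u(t,-2t\xi).
$$
The map $u\mapsto a$ is unitary on $L^2$, and turns $J$ into $i\partial_\xi$. For $k\in\mathbb N$, $k\geq1$, let $\varphi_k(\xi)=k\tanh(\la\xi\ra/k)$. These weights are bounded, increase to $\la\xi\ra$, and satisfy $|\varphi_k'|\le1$.

Put $\psi(t,x)=\varphi_k(-x/2t)$, so that $\|\psi u\|_2=\|\varphi_ka\|_2$. Since $\partial_t\psi=-\frac xt\partial_x\psi$ and $\bar uN(u)$ is real, \eqref{equ} gives
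$$
\frac12\frac d{dt}\|\psi u\|_2^2=-\frac1t\Re\int\psi\,\partial_x\psi\,\bar u\,Ju\,dx+\Im\int\psi^2\bar uG\,dx .
$$
Here $|\partial_x\psi|\le1/2t$. Also $\psi\lesssim\la x-y\ra$, because $|y|\lesssim t$ by \eqref{b1}. By Lemma \ref{source}, the right-hand side is thus $O\big(\|\psi u\|_2(t^{-2}\|Ju\|_2+m)\big)$. With \eqref{b2}, we obtain, uniformly in $k$,
\begin{equation}\label{rays}
\big|\,\|\varphi_ka(t')\|_2-\|\varphi_ka(t)\|_2\big|\lesssim\eta t^{-\nu/2},\qquad1\le t\le t'\le T .
\end{equation}
Starting from time $1$ and letting $k\to\infty$, we get $\|\la x/2t\ra u(t)\|_2\lesssim\eta$ on $[1,T]$. Using $2it\partial_x=x-J$ once more, we conclude that
\begin{equation}\label{b3}
\|u(t)\|_{H^1}\lesssim\eta .
\end{equation}

\section{Pointwise estimate on the Fourier side}\label{pointwise}

We now follow Hayashi and Naumkin \cite{HN}, with the additional integrable source $G$. In the last two sections, $\|\cdot\|$ denotes the norm of $L^2\cap L^\infty$. Let
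$$
h(t,\xi)=e^{-it\xi^2}\widehat u(t,\xi),\qquad\mathcal U=\mathcal Fe^{-ix^2/4t}\mathcal F^{-1}.
$$
The formula for the kernel of $S(t)$ says that $a=\mathcal Uh$. For $t\geq1$, the function $(e^{\pm ix^2/4t}-1)/x$ is $O(t^{-1/4})$ in $L^2\cap L^\infty$. Therefore
$$
\|(\mathcal U^{\pm1}-1)g\|\lesssim t^{-1/4}\|\partial_\xi g\|_2 .
$$
Since $v$ is trapped, $\|a\|\lesssim\epsilon_1$. With \eqref{b2} and $\frac14-\alpha=\frac\nu2$, we deduce
\begin{equation}\label{ah}
\|a-h\|\lesssim\eta t^{-\nu/2},\qquad\|h\|\lesssim\epsilon_1 .
\end{equation}
In these variables, \eqref{equ} becomes
$$
i\partial_th=\mathcal U^{-1}q+e^{-it\xi^2}\widehat G,\qquad q=F'\Big(\frac{|a|^2}{2t}\Big)a .
$$
By \eqref{Jbasic}, $\|\partial_\xi q\|_2=\|JN(u)\|_2\lesssim\epsilon_1^3t^{\alpha-1}$. Using also $F'(s)=Ls+O(s^2)$ and \eqref{ah}, we find
$$
\|\mathcal U^{-1}q-q\|+\Big\|q-\frac L{2t}|a|^2a\Big\|+\frac1t\big\||a|^2a-|h|^2h\big\|\lesssim\epsilon_1^3t^{-1-\nu/2}.
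$$
Lemma \ref{source} gives $\|\widehat G\|\lesssim m$. Altogether,
\begin{equation}\label{ode}
i\partial_th=\frac L{2t}|h|^2h+\mathcal R,\qquad\|\mathcal R\|\lesssim\epsilon_1^3t^{-1-\nu/2}+m .
\end{equation}
In particular $\partial_t|h|^2=2\Im(\bar h\mathcal R)$. So $\|h(t)\|_\infty\le\|h(1)\|_\infty+\int_1^t\|\mathcal R\|\,ds\lesssim\eta$, by \eqref{b2}. Together with \eqref{ah}, this gives
\begin{equation}\label{b4}
\sqrt{2t}\,\|u(t)\|_\infty=\|a(t)\|_\infty\lesssim\eta,
\end{equation}
and Proposition \ref{boot} is proved.

\section{Modified scattering and continuity}\label{scattering}

All the previous estimates now hold for every $T$, with $\eta\lesssim\epsilon_1\lesssim\epsilon$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $g=e^{i\frac L2|h|^2\ln t}h$. By \eqref{ode},
$$
\partial_tg=e^{i\frac L2|h|^2\ln t}\big(-i\mathcal R+iL(\ln t)\Im(\bar h\mathcal R)h\big).
$$
Hence $\|\partial_tg\|\lesssim\ln(2t)\|\mathcal R\|$. By \eqref{b2} and \eqref{ode}, $\int_t^\infty\|\mathcal R\|\,ds\lesssim\epsilon t^{-\nu/2}$. Summing over dyadic intervals, we see that $g$ has a limit $\widehat f$ in $L^2\cap L^\infty$, with
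\begin{equation}\label{limit}
\|g(t)-\widehat f\|\lesssim\epsilon t^{-\nu/2}\ln(2t),\qquad\|\widehat f\|\lesssim\epsilon .
\end{equation}
As $h=e^{-i\frac L2|g|^2\ln t}g$, it follows that
$$
\big\|h(t)-e^{-i\frac L2|\widehat f|^2\ln t}\widehat f\,\big\|\lesssim\epsilon t^{-\nu/2}\ln^2(2t).
$$
This is the convergence claimed in (ii).

By \eqref{ah} and \eqref{limit}, $|a(t')|\to|\widehat f|$ in $L^2$ as $t'\to\infty$. In \eqref{rays}, let first $t'\to\infty$ and then $k\to\infty$. Monotone convergence gives
\begin{equation}\label{H1limit}
\big|\,\|f\|_{H^1}-\|\la x/2t\ra u(t)\|_2\big|\lesssim\epsilon t^{-\nu/2}.
\end{equation}
Taking $t=1$ shows that $\|f\|_{H^1}\lesssim\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
For fixed $t$, the pair $(\lambda(t),u(t))\in\R^4\times\Sigma$ is a continuous function of $u_0$. The same is then true of
$$
(\omega,\tilde\gamma,p,\tilde y)(t)\in\R^4,\qquad g(t)\in L^2\cap L^\infty,\qquad\|\la x/2t\ra u(t)\|_2\in\R .
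$$
By \eqref{cauchy}, \eqref{limit} and \eqref{H1limit}, these converge as $t\to\infty$, uniformly for $u_0$ in a small ball. Their limits
$$
(\underline\omega,\underline\gamma,\underline p,\underline y)\in\R^4,\qquad\widehat f\in L^2\cap L^\infty,\qquad\|f\|_{H^1}\in\R
$$
are therefore continuous in $u_0$. Finally, convergence in $L^2$ together with convergence of the $H^1$ norms implies convergence in $H^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations. I. Existence of a ground state, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{BP} V. S. Buslaev and G. S. Perelman, Scattering for the nonlinear Schr\"odinger equation: states that are close to a soliton, \emph{St. Petersburg Math. J.} 4 (1993), 1111--1142.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

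\bibitem{CP} G. Chen and F. Pusateri, On the 1d cubic NLS with a non-generic potential, arXiv:2205.01487.

\bibitem{CG} C. Collot and P. Germain, Asymptotic stability of solitary waves for one-dimensional nonlinear Schr\"odinger equations, \emph{J. Eur. Math. Soc.}; arXiv:2306.03668.

\bibitem{Cu} S. Cuccagna, A revision of ``On asymptotic stability in energy space of ground states of NLS in 1D'', arXiv:0711.4192.

\bibitem{CGV} S. Cuccagna, V. Georgiev and N. Visciglia, Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential, \emph{Comm. Pure Appl. Math.} 67 (2014), 957--981.

\bibitem{Ge} P. Germain, A review on asymptotic stability of solitary waves in nonlinear dispersive problems in dimension one, \emph{Journ\'ees \'equations aux d\'eriv\'ees partielles} (2024), Expos\'e no.~6; arXiv:2410.04508.

\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, The nonlinear Schr\"odinger equation with a potential in dimension 1, arXiv:1704.00061.

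\bibitem{HN} N. Hayashi and P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations, \emph{Amer. J. Math.} 120 (1998), 369--389.

\bibitem{KP} J. Kato and F. Pusateri, A new proof of long-range scattering for critical nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 24 (2011), 923--940.

\bibitem{KS} J. Krieger and W. Schlag, Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension, \emph{J. Amer. Math. Soc.} 19 (2006), 815--920.

\bibitem{Li} Y. Li, Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation, arXiv:2510.17763.

\bibitem{LL} Y. Li and J. L\"uhrmann, Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation under even perturbations, preprint, 2024.

\bibitem{Ma} Y. Martel, Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode, \emph{Probab. Math. Phys.} 3 (2022), 839--867.

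\bibitem{Mi} T. Mizumachi, Asymptotic stability of small solitons to 1D NLS with potential, arXiv:math/0605031.

\bibitem{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, The good commutator approach to global asymptotics for the Schr\"odinger equation with variable coefficients, arXiv:2608.00268.

\bibitem{St} G. Stewart, Asymptotics for the cubic 1D NLS with a slowly decaying potential, arXiv:2408.03391.

\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}
\end{document}
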